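# Multiplicities of all components of generic sparse and vertical systems, in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrero, Jeronimo and Sabia computed the multiplicity of each isolated affine root of a generic square sparse system over $\mathbb C$. We compute the multiplicity of every irreducible component, for any number of equations, over any algebraically closed field. We also allow prescribed linear relations among the coefficients of the same monomial. The multiplicity is a product of two explicit integers. One is a sum of determinants, and it is also a difference of mixed volumes for which we find the exact range of the truncation parameter. The other is the $p$-part of a greatest common divisor of determinants. This second factor also gives the number of distinct roots in Bernstein's theorem in characteristic $p$.

## 1. Known results and what is new

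Let $f_1,\dots,f_m$ be generic polynomials with nonempty supports $A_1,\dots,A_m\subset\mathbb N^n$. For $I\subset\{1,\dots,n\}$ put
$$O_I=\{x: x_i=0\iff i\in I\},\qquad A_j^I=\{a\in A_j:a_i=0\ \forall i\in I\},\qquad J_I=\{j:A_j^I\neq\emptyset\}.$$
For $j\notin J_I$, let $B_j$ be the projection of $A_j$ to $\mathbb N^I$. Let $B_j^M$ be $B_j$ together with the exponents of $x_i^M$, $i\in I$.

The main theorem of Herrero, Jeronimo and Sabia [HJS, Theorem 20] says that, for $m=n$ and over $\mathbb C$, an isolated root in $O_I$ with $I\ne\emptyset$ has multiplicity
$$\mathrm{MV}\big((B_j^M\cup\{0\})_{j\notin J_I}\big)-\mathrm{MV}\big((B_j^M)_{j\notin J_I}\big).\tag{1}$$
They take $M=\mathrm{MV}((B_j\cup\{0\})_j)-\mathrm{MV}((B_j)_j)+1$. Any $M$ larger than the multiplicity also works.

The strongest related results that I know are these.

* Kaveh and Khovanskii [KK] treat the origin when all supports meet all axes.
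* Mondal [Mo1, Chapters IX–X] treats square sparse systems in every characteristic. He computes the multiplicity of the origin and the total multiplicity of the isolated affine roots, with exact nondegeneracy conditions. In characteristic $p$, these totals do not give the multiplicities of the individual roots away from the origin.
* Esterov [Es1, §1.6] and Mondal [Mo2, §8] use Newton diagrams to compute multiplicities of nondegenerate complete intersections along certain positive-dimensional components.
* For *vertical systems*, also called engineered complete intersections, Esterov [Es2] and Kaveh, Khovanskii and Spink [KKS] count the roots in the complex torus, where they are simple. Tropical and mixed-cell versions are in [FHH+, EMM].

Theorem 1 improves the main theorem of [HJS] in four ways at once.

1. **Every characteristic.** Formula (1) is false in characteristic $p$, and we find the exact correction factor. To my knowledge this factor is new even for square sparse systems in the torus.
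2. **Every component and any number of equations.** Components whose codimension is less than the number of equations are included.
3. **Vertical systems** replace sparse systems.
4. **The exact range of $M$** is determined.

## 2. Statement of the results

Let $k$ be algebraically closed of characteristic $p\ge0$. "Generic" means "in a suitable dense Zariski open set". Mixed volumes are normalized as in Bernstein's theorem.

A *configuration* is a finite family $\mathcal A=(a_e,v_e)_{e\in E}$, where $a_e\in\mathbb Z^n$ and the $v_e$ lie in a finite-dimensional $k$-vector space $V$. Repetitions and zero vectors are allowed. Its *rank* $r$ is the dimension of the span of the $v_e$. It defines the *vertical system*
$$F_c(x)=\sum_{e\in E}c_e\,x^{a_e}v_e=0,\qquad c\in k^E.$$
Sparse systems are the case in which each $v_e$ is a standard basis vector of $k^m$.

Let $W$ be an irreducible component of the zero scheme $X$ of $F_c$. We write $\operatorname{mult}_W(F_c)$ for the Hilbert–Samuel multiplicity of the ideal generated by the coordinates of $F_c$ in $\mathcal O_{\mathbb A^n,W}$. This is the multiplicity used in intersection theory [Fu, §4.3]. When $\operatorname{codim}W$ equals the number of equations, it is the length of $\mathcal O_{X,W}$, so it agrees with the multiplicity in [HJS].

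### The factor δ

A *circuit partition* is an ordered partition $D=(D_1,\dots,D_q)$ of $E$ such that each family $(v_e)_{e\in D_i}$ is minimally dependent modulo the span of the earlier blocks. A single vector lying in that span is an allowed block.

Choose $e_i\in D_i$ for each $i$. The remaining vectors form a basis of the span of all the $v_e$, so $q=|E|-r$. Define $\operatorname{ind}D$ to be the gcd of the $r\times r$ minors of the $n\times r$ matrix with columns
$$a_e-a_{e_i}\qquad(1\le i\le q,\ e\in D_i\setminus\{e_i\}).$$
It does not depend on the choice of the $e_i$. It is $1$ if $r=0$, and $0$ if $r>n$. Put
$$\gamma(\mathcal A)=\gcd_D\ \operatorname{ind}D,$$
with value $0$ if there is no circuit partition. If $\gamma(\mathcal A)\neq0$, define
$$\delta(\mathcal A)=\begin{cases}\text{the largest power of $p$ dividing }\gamma(\mathcal A),&p>0,\\ 1,&p=0.\end{cases}$$

### The factor μ

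Let $\mathcal B=(b_e,v_e)_{e=1}^N$ have exponents in $\mathbb N^d\setminus\{0\}$. Call $\mathcal B$ *local* if
$$\dim\operatorname{span}\{v_e:\operatorname{supp}b_e\subset S\}\ge|S|\quad\text{for all }S\subset\{1,\dots,d\}.\tag{2}$$

For local $\mathcal B$, form $\widehat{\mathcal B}$ as follows. Apply a generic linear map $\Lambda:V\to k^d$ to all the $v_e$. Then add an element with index $0$, exponent $b_0=0$, and a generic vector $v_0\in k^d$. The linear dependences do not depend on these choices: a set of indices is independent exactly when it has at most $d$ elements and its nonzero indices are independent in $\mathcal B$.

Let $\Gamma=\bigoplus_{e=0}^N\mathbb Q\varepsilon_e$, ordered lexicographically with $\varepsilon_0\gg\dots\gg\varepsilon_N>0$. Let $D$ be a circuit partition of $\widehat{\mathcal B}$ with $\operatorname{ind}D\ne0$. There is a unique $w(D)\in\Gamma^d$ for which the *height*
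$$\varepsilon_e+\langle b_e,w(D)\rangle$$
is constant on each block. Call $D$ a *cell* if the heights of its blocks strictly increase. Let $u(D)\in\mathbb Q^d$ be the vector of $\varepsilon_0$-coefficients of $w(D)$. A cell is *positive* if $u_l(D)>0$ for all $l$. Put
$$\mu(\mathcal B)=\sum_{D\text{ positive cell}}\operatorname{ind}D,\qquad M_0(\mathcal B)=\max_{D\text{ positive cell}}\ \max_l\ \lceil 1/u_l(D)\rceil .$$
For $d=0$, put $\mu=1$. Propositions 9 and 11 show that neither number depends on how the elements are numbered.

### Mixed volumes

Let $\mathcal C=(b_e,v_e)$ have exponents in $\mathbb Z^d$ and rank at least $d$. Following [KKS], put
$$P_j=\operatorname{conv}\{b_{e_1}+\dots+b_{e_j}:v_{e_1},\dots,v_{e_j}\text{ independent}\},$$
$$\mathrm{MV}(\mathcal C)=\mathrm{MV}(P_1,P_2-P_1,\dots,P_d-P_{d-1}).$$
The differences are formal and are expanded by multilinearity. For $d=0$ the value is $1$. For a square sparse system this is the usual mixed volume.

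Let $\mathcal B^M$ be $\mathcal B$ with the terms $x_l^Mv$ added, for all $l$ and all $v$ in a basis of $V$. Let $\mathcal B^{M,0}$ be $\mathcal B^M$ with the constant terms $v$ added as well.

### The main theorem

Let $\mathcal A$ have exponents in $\mathbb N^n$, and let $\pi_I$ be the projection to the coordinates in $I$. Put
$$E_I=\{e:\pi_Ia_e=0\},\qquad V_I=\operatorname{span}\{v_e:e\in E_I\},\qquad r_I=\dim V_I,$$
$$\mathcal A_I=(a_e,v_e)_{e\in E_I},\qquad \mathcal B_I=(\pi_Ia_e,\ v_e\bmod V_I)_{e\notin E_I}.$$
We regard the exponents of $\mathcal A_I$ as elements of $\mathbb Z^{n-|I|}$. Call $I$ *admissible* if $\gamma(\mathcal A_I)\neq0$ and
$$|I'|+r_{I'}\ge |I|+r_I\quad\text{for all }I'\subset I.$$
Taking $S=I\setminus I'$ shows that these inequalities say exactly that $\mathcal B_I$ is local.

**Theorem 1.** *Let $c$ be generic, and let $X\subset\mathbb A^n$ be the zero scheme of $F_c$.*

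*(a) The irreducible components of $X$ are the closures of the irreducible components of $X\cap O_I$, for $I$ admissible. Every admissible $I$ occurs, and its components have codimension $|I|+r_I$.*

*(b) Every component $W$ belonging to $I$ satisfies*
$$\boxed{\operatorname{mult}_W(F_c)=\delta(\mathcal A_I)\,\mu(\mathcal B_I).}$$

*(c) For admissible $I\ne\emptyset$ and every integer $M\ge1$,*
$$\mathrm{MV}(\mathcal B_I^{M,0})-\mathrm{MV}(\mathcal B_I^M)\le\mu(\mathcal B_I),$$
*with equality if and only if $M\ge M_0(\mathcal B_I)$. Moreover $M_0(\mathcal B_I)\le\mu(\mathcal B_I)$.*

*(d) If $I$ is admissible and $|I|+r_I=n$, then $O_I$ contains exactly $\mathrm{MV}(\mathcal A_I)/\delta(\mathcal A_I)$ distinct roots.*

Part (a) is included to make the statement complete. Over $\mathbb C$ it is in [HJS13] for sparse systems, and [CK] studies nonemptiness for vertical systems.

**Corollary 2.** *Consider a generic square sparse system over $k$ that has isolated roots in $O_I$. Let*
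$$\gamma_I=\gcd\big\{\det(a_j-a_j')_{j\in J_I}:\ a_j,a_j'\in A_j^I\big\}.$$
*Let $\delta_I$ be its $p$-part, or $1$ if $p=0$. There are exactly $\mathrm{MV}((A_j^I)_{j\in J_I})/\delta_I$ roots in $O_I$. Each has multiplicity $\delta_I$ times the number (1), for any $M\geq M_0(\mathcal B_I)$. For $I=\emptyset$, each has multiplicity $\delta_\emptyset$.*

*Proof.* In a sparse configuration, a circuit partition consists of one pair from each nonempty support, together with singletons. Every choice of pairs occurs. Hence $\gamma(\mathcal A_I)=\gamma_I$, and Theorem 1 applies. ∎

By Rado's theorem on independent transversals, (1) therefore remains correct in characteristic $p$ exactly under the following condition. For every $J\subset J_I$, the differences within the sets $A_j^I$, $j\in J$, span a space of dimension at least $|J|$ modulo $p$.

## 3. Preliminaries

Constructible properties that hold for generic $c\in k^E$ also hold for algebraically independent $c_e$ in an algebraically closed extension of $k$. We use the following standard facts, where $\ell$ denotes length.

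**(F1)** Let $R$ be a regular local ring of dimension $d$ containing an infinite field $k$, and let $J$ be an ideal of finite colength. Then $J$ is integral over the ideal generated by $d$ generic $k$-linear combinations of its generators. If $J\subset J'\ne R$, then $\operatorname{mult}J'\le\operatorname{mult}J$. Equality holds exactly when $J'$ is integral over $J$ (Rees). If $J$ has $d$ generators, then $\operatorname{mult}J=\ell(R/J)$. See [SH, Chapters 8 and 11].

**(F2)** Let $R$ be a Cohen–Macaulay local ring with a unique minimal prime $P$, and suppose that $R/P$ is regular. For every system of parameters $f$,
$$\ell(R/(f))=\ell(R_P)\cdot\ell(R/(P+(f))).$$
This is the associativity formula for multiplicities.

**(F3)** Consider a polynomial family of $d$ equations in $d$ variables, parametrized by an affine space over $k$. Suppose that the origin is an isolated zero of multiplicity $\mu$ at the generic parameter. Then its multiplicity is at least $\mu$ for every parameter value in every extension field, with equality outside a hypersurface defined over $k$. This follows from semicontinuity of the lengths modulo $(x)^\mu$ and $(x)^{\mu+1}$, and Nakayama's lemma.

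**Lemma 3.** *Let $\mathcal O$ be a valuation ring of an algebraically closed field $K$. Let $H$ be a system of $d$ polynomials in $d$ variables over $\mathcal O$. Suppose that its reduction has an isolated zero $\xi$ of multiplicity $\mu$. Then the zeros of $H$ that reduce to $\xi$ are isolated and have total multiplicity $\mu$. The same holds for Laurent polynomials on a torus.*

*Proof.* Near $\xi$, the algebra $\mathcal O[x]/(H)$ is a relative complete intersection of relative dimension zero. It is therefore flat and quasi-finite there [St, 00ST, 00SW]. Since $\mathcal O$ is henselian, the local ring $B$ at $\xi$ is a direct factor that is finite over $\mathcal O$ [St, 04GG]. So $B$ is free of rank $\mu$. The points of $B\otimes K$ are the zeros in question. ∎

For a configuration, put
$$Z=\Big\{z\in k^E:\sum z_ev_e=0\Big\}.$$
Given a circuit partition, express each $v_{e_j}$ in the basis formed by the remaining vectors. In this basis, the equations of $Z$ become
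$$z_e=\sum_{j\ge i}\beta_{ej}z_{e_j}\quad(e\in D_i\setminus\{e_i\}),\qquad\text{with }\beta_{ei}\neq0.\tag{3}$$

The next lemma is a form of the description of tropical linear spaces by chains of flats [AK].

**Lemma 4.** *Let $K\supset k$ carry a valuation that is trivial on $k$. Let $z\in Z\otimes K$ have nonzero coordinates. Order the level sets of $e\mapsto\operatorname{val}z_e$ by increasing value. This ordered partition can be refined to a circuit partition. In particular there are at most $|E|-r$ levels, and if there are that many, they form a circuit partition.*

*Proof.* Fix a level $S$, and work modulo the span of the lower levels. Suppose that some $v_e$ with $e\in S$ is outside the span of the other vectors of $S$. Choose a linear functional that kills those vectors and the lower levels, but not $v_e$. Applying it to $\sum z_{e'}v_{e'}=0$ gives a vanishing sum with a unique term of least value, which is impossible.

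So each vector of $S$ lies in the span of the others. Hence $S$ contains a minimally dependent subfamily $C$. The same property holds for $S\setminus C$ modulo the span of $C$, so we may repeat until $S$ is exhausted. ∎

## 4. Multiplicities in the torus

The inseparable degree of a dominant monomial map between tori of equal dimension is the $p$-part of its determinant. We extend this classical fact to products of linear forms.

Let $\mathcal L$ be a finite family of nonzero linear forms on $k^N$ that spans the dual space. Let $K$ be the function field of $k^N$. A *flag* $\Phi$ is a chain $0=\Phi_0\subset\dots\subset\Phi_N$ of subspaces spanned by members of $\mathcal L$, with $\dim\Phi_i=i$. Its $i$-th *layer* consists of the members of $\mathcal L$ in $\Phi_i\setminus\Phi_{i-1}$.

Choose one form from each layer. These forms are coordinates on $k^N$. Assign to them the standard basis vectors $\eta_1>\dots>\eta_N$ of the lexicographically ordered group $\mathbb Z^N$. This defines a monomial valuation $\nu_\Phi$ of $K$ with value group $\mathbb Z^N$. Every form in the $i$-th layer has value $\eta_i$.

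**Proposition 5.** *Let $\varphi_1,\dots,\varphi_N$ be Laurent monomials in the members of $\mathcal L$, and put*
$$\gamma=\gcd_\Phi\det(\nu_\Phi\varphi_1,\dots,\nu_\Phi\varphi_N).$$
*The $\varphi_i$ are algebraically independent if and only if $\gamma\ne0$. In that case, if $p>0$, the inseparable degree of $K/k(\varphi)$ is the $p$-part of $\gamma$.*

The proof uses four facts about the Milnor K-groups of a field $S\supset k$. See [We, §III.7].

* We have $\{a,a\}=\{a,-1\}$. Also $\{a_1,\dots,a_s\}=0$ whenever $a_1+\dots+a_s=1$ [Mi, §1].
* For a finite extension $K/S$, restriction followed by transfer is multiplication by $[K:S]$.
* The rule $\{a_1,\dots,a_N\}\mapsto\bigwedge_i da_i/a_i$ defines a homomorphism $K_N^{\mathrm{Mil}}(S)\to\Omega^N_{S/k}$.
* In characteristic $p>0$, the group $K_N^{\mathrm{Mil}}(S)$ has no $p$-torsion (Izhboldin [Iz]).

*Proof.* **Step 1: independence.** If some determinant is nonzero, the $\varphi_i$ have $\mathbb Z$-independent values. They are then algebraically independent.

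Conversely, suppose that they are algebraically independent. Extend to $K$ a monomial valuation of $k(\varphi)$ that gives them $\mathbb Z$-independent values. The subspaces $\operatorname{span}\{\lambda\in\mathcal L:\operatorname{val}\lambda\ge h\}$ form a chain, which we refine to a flag $\Phi$. The valuation is constant on each layer. On Laurent monomials in $\mathcal L$ it therefore factors through $\nu_\Phi$, so the $\nu_\Phi\varphi_i$ are independent.

From now on assume $p>0$ and $\gamma\ne0$. Let $Q$ be the $p$-part of $\gamma$. Let $S$ be the separable closure of $k(\varphi)$ in $K$, and put $\rho=[K:S]$.

**Step 2: $\rho$ divides $Q$.** We have $K^\rho\subset S\subset K$ and $[K:K^\rho]=\rho^N$. An index of value groups is at most the corresponding field degree. So, for every flag,
$$\rho^N=[\mathbb Z^N:\nu_\Phi S^*]\,[\nu_\Phi S^*:\rho\mathbb Z^N]\le[K:S]\,[S:K^\rho]=\rho^N.$$
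Hence $\nu_\Phi S^*$ has index exactly $\rho$ in $\mathbb Z^N$. It contains all the $\nu_\Phi\varphi_i$, so $\rho$ divides their determinant.

**Step 3: flags detect divisibility.** This step reproves the duality between the Orlik–Solomon algebra and flags [OS, SV] in the form we need.

Let $\mathbb Z^{\mathcal L}$ have basis $[\lambda]$, $\lambda\in\mathcal L$, and put $U=\bigwedge^N\mathbb Z^{\mathcal L}$. Let $\omega\in U$ be the wedge of the exponent vectors of the $\varphi_i$. For a minimally dependent subfamily $C=\{\lambda_0,\dots,\lambda_s\}$, put
$$\partial C=([\lambda_1]-[\lambda_0])\wedge\dots\wedge([\lambda_s]-[\lambda_0]).$$
Let $U_0\subset U$ be generated by all elements $\partial C\wedge\theta$ of degree $N$. We claim that
$$\omega\in\gamma U+U_0.\tag{4}$$

Each flag gives a homomorphism $\det_\Phi=\bigwedge^N\nu_\Phi:U\to\mathbb Z$. The last layer that meets $C$ contains at least two members of $C$, and these have equal values. Hence $\det_\Phi$ kills $U_0$.

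Number the forms. For an $N$-element subfamily $B$, let $[B]$ be its wedge, and let its *weight* be the sum of the numbers of its members. If $B$ is dependent, then $[B]\in U_0$.

Call a basis $B$ *reducible* if some $\lambda\notin B$ is the first member of a minimally dependent $C\subset B\cup\{\lambda\}$. In that case the element $\partial C\wedge[B\setminus C]$ expresses $[B]$, modulo $U_0$, through subfamilies of smaller weight. Consequently
$$\omega\equiv\sum_{B\text{ irreducible basis}} n_B[B]\pmod{U_0}$$
for some integers $n_B$.

List an irreducible basis $B$ in decreasing order, and let $\Phi^B$ be the flag spanned by the initial segments. By irreducibility, each member of $B$ has the smallest number in its layer. Now $\det_{\Phi^B}[B']\neq0$ requires $B'$ to contain one member of each layer. So either $B'=B$, in which case the determinant is $\pm1$, or $B'$ has larger weight than $B$. Since $\gamma$ divides $\det_{\Phi^B}\omega$, downward induction on the weight gives $\gamma\mid n_B$. This proves (4).

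**Step 4: $Q$ divides $\rho$.** The group $k^*$ is divisible, so a symbol with an entry in $k^*$ vanishes modulo $Q$. In particular $\{a,a\}$ vanishes modulo $Q$. Taking symbols therefore defines a homomorphism
$$U\longrightarrow K_N^{\mathrm{Mil}}(K)/Q.$$
It kills $U_0$, because a minimal dependence can be written as $\sum_{i=1}^s\alpha_i\lambda_i/\lambda_0=1$ with $\alpha_i\in k^*$.

By (4), the symbol $\{\varphi_1,\dots,\varphi_N\}$ is divisible by $Q$ in $K_N^{\mathrm{Mil}}(K)$. Applying the transfer gives
$$\rho\,\{\varphi_1,\dots,\varphi_N\}=Q\beta\quad\text{for some }\beta\in K_N^{\mathrm{Mil}}(S).$$
Suppose $Q>\rho$. Izhboldin's theorem lets us cancel $\rho$, so the symbol is divisible by $p$ in $K_N^{\mathrm{Mil}}(S)$. Then $d\varphi_1\wedge\dots\wedge d\varphi_N=0$ in $\Omega^N_{S/k}$. This is impossible, because the $\varphi_i$ form a separating transcendence basis of $S$. Hence $Q=\rho$. ∎

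**Theorem 6.** *Let $\mathcal A$ have exponents in $\mathbb Z^n$ and rank $r$. For generic $c$, let $Y$ be the zero scheme of $F_c$ in $T=(k^*)^n$. Then $Y\ne\emptyset$ if and only if $\gamma(\mathcal A)\ne0$. In that case $Y$ has pure codimension $r$, and $\ell(\mathcal O_{Y,W})=\delta(\mathcal A)$ for every irreducible component $W$.*

*Proof.* The substitution $z_e=c_ex^{a_e}$ identifies the incidence scheme
$$\{(x,c)\in T\times k^E:F_c(x)=0\}$$
with $T\times Z$. This is a smooth irreducible variety of dimension $|E|+n-r$. So $Y$ is empty or has pure codimension $r$. This settles the case $r>n$.

*The case $r=n$.* If some $z_e$ vanishes identically on $Z$, then $Y$ is empty, and (3) shows that there is no circuit partition. Otherwise, apply Proposition 5 to the forms $x_i,z_e$ on $k^n\oplus Z$ and the functions $c_e=z_ex^{-a_e}$.

The layers of a flag are the $n$ singletons $\{x_i\}$ and $|E|-n$ sets of forms $z_e$. By Lemma 4, the latter sets, ordered by increasing $\nu_\Phi$, form a circuit partition $D$. Subtract the column $\nu_\Phi c_{e_i}$ from the other columns of block $D_i$, for each $i$. This gives
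$$\det(\nu_\Phi c_e)_{e\in E}=\pm\operatorname{ind}D.$$
Conversely, by (3), every circuit partition arises from the flag spanned successively by $z_{e_q},\dots,z_{e_1},x_1,\dots,x_n$.

Thus $T\times Z\to k^E$ is dominant exactly when $\gamma(\mathcal A)\neq0$, and its inseparable degree is then $\delta(\mathcal A)$. Over a dense open set, this map is a finite flat radicial map of degree $\delta(\mathcal A)$ followed by a finite étale map. So every point of a generic fibre has length $\delta(\mathcal A)$.

*The case $r<n$.* Add $n-r$ generic affine-linear equations. This gives a configuration $\mathcal A'$ of rank $n$. A circuit partition of $\mathcal A'$ interleaves one of $\mathcal A$ with one for each new equation. Each new equation contributes a column that is the difference of two vertices of the standard simplex. The resulting determinants are integer combinations of the old $r\times r$ minors, and every such minor occurs up to sign. Hence $\gamma(\mathcal A')=\gamma(\mathcal A)$.

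By Bertini's theorem, a generic affine subspace of codimension $n-r$ meets each component $W$ of $Y$ transversally. It does so at smooth points of $W$ that lie on no other component. Since $Y$ is a complete intersection, (F2) shows that its intersection with this subspace has length $\ell(\mathcal O_{Y,W})$ at each such point. The case $r=n$ completes the proof. ∎

## 5. The multiplicity at the origin

Let $\mathcal B=(b_e,v_e)_{e=1}^N$ be local with $d\ge1$, and put $G_c=\sum c_ex^{b_e}v_e$.

**Lemma 7.** *For generic $\Lambda:V\to k^d$, there are an integer $\mu^*$ and a polynomial $s\in k[c,x]$ with $s(c,0)\not\equiv0$ such that:*

*(i) In $k[c,x][1/s]$, the ideal $(G)$ is integral over $(\Lambda G)$, and the radical of $(\Lambda G)$ is $(x_1,\dots,x_d)$.*

*(ii) For every field $\kappa\supset k$ and every $c\in\kappa^N$ with $s(c,0)\ne0$, the origin is a zero of $\Lambda G_c$ of multiplicity $\mu^*$.*

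*Proof.* By (2) and Theorem 6, the system $G$ has finitely many zeros on each coordinate torus over the algebraic closure of $k(c)$. So $(G)$ has finite colength in $k(c)[x]_{(x)}=k[c,x]_{(x)}$. Apply (F1) in this ring and clear denominators to get (i). By (F3), multiplying $s$ by a suitable nonzero polynomial in $c$ gives (ii). ∎

We compute $\mu^*$ by perturbing the constant term. This follows the stable cells of Huber and Sturmfels [HS]. Compare also the mixed cells for complex vertical systems in [EMM].

Let $K=k((t^\Gamma))$ be the Hahn series field, which is algebraically closed. It has two valuations that we use. The first is $\operatorname{val}$, with values in $\Gamma$ and residue field $k$. The second is $\operatorname{val}_0$, the $\varepsilon_0$-coefficient of $\operatorname{val}$. Its residue field is the subfield $K_0$ of series whose exponents do not involve $\varepsilon_0$. Put
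$$c_e=t^{\varepsilon_e}\quad(0\le e\le N),\qquad H=\Lambda G_c+t^{\varepsilon_0}v_0.\tag{5}$$
These $c_e$ are algebraically independent over $k$.

**Lemma 8.** *All zeros of $H$ lie in $(K^*)^d$. The valuation of each zero is $w(D)$ for a unique cell $D$. For every cell $D$, the zeros with valuation $w(D)$ have total multiplicity $\operatorname{ind}D$.*

*Proof.* Restrict $\widehat{\mathcal B}$ to the coordinate torus with support $S\ne\{1,\dots,d\}$. By (2) and the genericity of $\Lambda$ and $v_0$, the restriction has rank at least $|S|+1$. By Theorem 6, $H$ has no zeros there.

Let $x$ be a zero, and put $w=\operatorname{val}x$. The elements $z_e=c_ex^{b_e}$ have values $\varepsilon_e+\langle b_e,w\rangle$. These values and $w_1,\dots,w_d$ together span $\Gamma$, so there are at least $N+1-d$ levels. By Lemma 4, the levels form a circuit partition $D$. The $d$ elements
$$\varepsilon_{e_i}-\varepsilon_e=\langle b_e-b_{e_i},w\rangle\qquad(e\in D_i\setminus\{e_i\})$$
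are linearly independent, so $\operatorname{ind}D\ne0$. Thus $D$ is a cell and $w=w(D)$. A cell is determined by its heights, which gives uniqueness.

Conversely, let $D$ be a cell. Write $H=0$ in the form (3), and substitute $x=t^{w(D)}y$. Divide the equations of each block by $t^h$, where $h$ is the height of that block. Since the heights increase, the equations now have integral coefficients. They reduce to
$$y^{b_e}=\beta_{ei}\,y^{b_{e_i}}\qquad(e\in D_i\setminus\{e_i\}).$$
In the torus, this system defines a fibre of an isogeny of degree $\operatorname{ind}D$. That fibre has length $\operatorname{ind}D$ in every characteristic. Now apply Lemma 3. ∎

**Proposition 9.** *We have $\mu^*=\mu(\mathcal B)$.*

*Proof.* The reduction of $H$ for $\operatorname{val}_0$ is $\Lambda G_c$, which has multiplicity $\mu^*$ at the origin. By Lemma 8, the zeros of $H$ that reduce to the origin are exactly those belonging to positive cells. Apply Lemma 3. ∎

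## 6. Mixed volumes and the exact range of M

The next lemma is due to [Es2, KKS] over $\mathbb C$. We check that the vector bundle argument of [KKS] works in every characteristic when roots are counted with multiplicity.

**Lemma 10.** *Let $\mathcal C=(b_e,v_e)$ have exponents in $\mathbb Z^d$ and rank $d$. Its generic system has $\mathrm{MV}(\mathcal C)$ zeros in the torus, counted with multiplicity.*

*Proof.* Choose a smooth projective toric variety $Y$ whose fan refines all hyperplanes $(b_e-b_{e'})^\perp$ with $b_e\ne b_{e'}$. Let $\mathcal E\subset V\otimes k(Y)$ be the sheaf generated by the $x^{b_e}v_e$.

For a maximal cone $\sigma$, order the elements by $\langle b_e,w\rangle$, with $w$ in the interior of $\sigma$. Choose a basis $v_{e_1},\dots,v_{e_d}$ greedily in this order. Each $v_e$ is a combination of basis vectors that come no later than it. So $\mathcal E$ is free on the chart of $\sigma$, with basis $x^{b_{e_j}}v_{e_j}$.

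Thus $\mathcal E$ is a globally generated equivariant vector bundle of rank $d$. A generic combination of its generators has no zero on the toric boundary, which has dimension $d-1$. The required count is therefore $\deg c_d(\mathcal E)$.

By the greedy property, $b_{e_1}+\dots+b_{e_j}$ minimizes $w$ on $P_j$. So $\mathcal E$ has the same weights at every fixed point as
$$\bigoplus_{j=1}^d\mathcal O(P_j)\otimes\mathcal O(P_{j-1})^{-1},\qquad P_0=\{0\}.$$
By the Bott residue formula [EG], the two bundles have the same top Chern number. For the direct sum, this number is $\mathrm{MV}(\mathcal C)$. ∎

The use of Rees's theorem below follows the link between truncation and Łojasiewicz exponents studied in [BE].

**Proposition 11.** *Let $\mathcal B$ be local with $d\ge1$, and let $M\ge1$. Then*
$$\mathrm{MV}(\mathcal B^{M,0})-\mathrm{MV}(\mathcal B^M)=\mu(\mathcal B^M)\le\mu(\mathcal B).$$
*Equality holds on the right exactly when $M\ge M_0(\mathcal B)$. Also $M_0(\mathcal B)\le\mu(\mathcal B)$.*

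*Proof.* **The identity.** A generic $\Lambda$ does not change $P_1,\dots,P_d$. Form the system (5) for $\mathcal B^M$. Since $v_0$ is generic, this is a generic system for $\Lambda\mathcal B^{M,0}$. By Lemmas 8 and 10, the indices of all cells sum to $\mathrm{MV}(\mathcal B^{M,0})$. By Lemma 3 for $\operatorname{val}_0$ and Lemma 10, the cells with $u(D)=0$ contribute $\mathrm{MV}(\mathcal B^M)$.

It remains to show that every other cell is positive. If $u(D)\neq0$, the equations that define $w(D)$ involve $\varepsilon_0$. So the block containing $0$ has at least two elements, and the earlier blocks do not span $k^d$. For each $l$, some added term $x_l^M\Lambda v$ therefore lies in this block or a later one. Its height is at least $\varepsilon_0$, which gives $Mu_l(D)\ge1$.

**The inequality, and necessity.** Now take (5) for $\mathcal B$. In $K_0[x]_{(x)}$, put
$$J=(\Lambda G_c),\qquad J'=J+(x_1^M,\dots,x_d^M).$$
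After multiplication by an invertible matrix, $d$ generic combinations of the generators of $J'$ take the form $\Lambda G_c+\sum_lx_l^M\theta_l$, with $\theta_l\in K_0^d$. This system belongs to the family of $\Lambda\mathcal B^M$. By (F1), (F3) and Proposition 9,
$$\mu(\mathcal B^M)\le\operatorname{mult}J'\le\operatorname{mult}J=\mu(\mathcal B).$$

Suppose that equality holds throughout. By Rees's theorem, every $x_l^M$ is integral over $J$. Evaluate at a zero of $H$ that belongs to a positive cell $D$. This maps $K_0[x]_{(x)}$ into the valuation ring of $\operatorname{val}_0$, and it maps $J$ into the ideal $(t^{\varepsilon_0})$. Integrality gives $Mu_l(D)\ge1$ for all $l$. Hence $M\ge M_0(\mathcal B)$.

**Sufficiency.** Suppose $M\ge M_0(\mathcal B)$. By Proposition 9, we may number the added elements of $\mathcal B^M$ immediately after $0$, before all the old elements.

Let $D$ be a positive cell of $\widehat{\mathcal B}$. An added element $e$ with monomial $x_l^M$ has height $\varepsilon_e+Mw_l(D)$. This exceeds $\varepsilon_0$: that is clear if $Mu_l(D)>1$, and it follows from the numbering if $Mu_l(D)=1$. These heights differ from one another and from all the old heights.

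Since $v_0$ is generic, the blocks of $D$ up to and including the one containing $0$ already span $k^d$. We may therefore insert the added elements as singleton blocks, in order of height. The result is a positive cell of $\widehat{\mathcal B^M}$ with the same $w$ and the same index. Distinct cells give distinct cells, so $\mu(\mathcal B^M)\ge\mu(\mathcal B)$.

**The bound on $M_0$.** By Cramer's rule, $u_l(D)$ is an integer multiple of $1/\operatorname{ind}D$. For a positive cell this gives $1/u_l(D)\le\operatorname{ind}D\le\mu(\mathcal B)$. ∎

## 7. Proof of Theorem 1

The scheme $X\cap O_I$ is the torus zero scheme of $\mathcal A_I$, so Theorem 6 applies to it.

Let $W$ be a component of $X$ whose generic point lies in $O_I$. Then $\gamma(\mathcal A_I)\neq0$ and $\operatorname{codim}W=|I|+r_I$. For $I'\subset I$, the variety $W$ is also a component of $X\cap\{x_i=0:i\in I'\}$. This scheme is defined by $|I'|+r_{I'}$ equations. Krull's height theorem shows that $I$ is admissible.

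Conversely, let $I$ be admissible, and let $W$ be the closure of a component of $X\cap O_I$. If $I=\emptyset$, Theorem 6 gives (a) and (b). So assume $d=|I|\ge1$, and put $r=r_I$. Write $x$ for the variables in $I$ and $y$ for the others. The monomial of $e$ is then $x^{b_e}y^{a'_e}$.

Split $V\cong V_I\oplus V/V_I$, and write $F_c=(F',F'')$ accordingly. Then $F'$ has $r$ coordinates. If $G$ denotes the system of $\mathcal B_I$, then
$$F''(x,y)=G_{\tilde c(y)}(x),\qquad \tilde c(y)=(c_ey^{a'_e})_{e\notin E_I}.$$
Take $\Lambda$ and $s$ from Lemma 7 for $\mathcal B_I$.

We first check that $s(\tilde c(y),0)$ does not vanish identically on $W$. The incidence variety $\{(y,c)\in O_I\times k^E:F_c(0,y)=0\}$ is irreducible, and the coordinates $c_e$ with $e\notin E_I$ are free on it. So $s(\tilde c(y),0)$ is a nonzero function on this variety. For generic $c$, its zero locus therefore meets the fibre over $c$ in dimension less than $n-d-r=\dim W$.

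Let $R=\mathcal O_{\mathbb A^n,W}$, a regular local ring of dimension $d+r$, and let $P=(x)R$. We have just shown that $s(\tilde c(y),x)$ is a unit of $R$. By Lemma 7(i), the ideal $(\Lambda F'')$ has radical $P$, and $(F_c)$ is integral over
$$\mathfrak q=(F',\Lambda F'').$$
By Theorem 6,
$$\ell\big(R/(P+(F'))\big)=\delta(\mathcal A_I).$$
So $\mathfrak q$ and $(F_c)$ have finite colength, and $W$ is a component of $X$. This proves (a).

The ring $\bar R=R/(\Lambda F'')$ is a complete intersection of dimension $r$ with the unique minimal prime $P$. The coordinates of $F'$ form a system of parameters in it. Since $R_P=k(y)[x]_{(x)}$, Lemma 7(ii) with $\kappa=k(y)$ and Proposition 9 give $\ell(\bar R_P)=\mu(\mathcal B_I)$. The ideal $\mathfrak q$ has $d+r$ generators. So (F1) and (F2) give
$$\operatorname{mult}_W(F_c)=\ell(R/\mathfrak q)=\ell(\bar R/(F'))=\mu(\mathcal B_I)\,\delta(\mathcal A_I).$$
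This proves (b). Part (c) is Proposition 11. Part (d) follows from Theorem 6 and Lemma 10 applied to $\mathcal A_I$. ∎

## 8. Examples

**The last example of [HJS].** The four equations have the monomials
$$\{x_1,\ x_1x_2\},\qquad\{x_2^2,\ x_1^2x_2^4,\ x_1^3\},\qquad\{x_3,\ x_1x_3,\ x_3^2x_4^2,\ x_3^3x_4\},$$
$$\{x_4^3,\ x_2^3x_4^3,\ x_3^2x_4^3,\ x_4^5,\ x_3^2x_4^5\}.$$
Corollary 2 and the values computed in [HJS] give the following table. Entries in the last two rows read "number of roots × multiplicity".

| $I$ | $\emptyset$ | $\{3\}$ | $\{1,2\}$ | $\{3,4\}$ | $\{1,2,3\}$ | $\{1,2,3,4\}$ |
|---|---|---|---|---|---|---|
| $\gamma_I$ | 2 | 2 | 2 | 1 | 2 | 1 |
| $p\ne2$ | 24×1 | 6×1 | 8×2 | 3×3 | 2×2 | 1×6 |
| $p=2$ | 12×2 | 3×2 | 4×4 | 3×3 | 1×4 | 1×6 |

The differences within the four supports together generate $\mathbb Z^4$. So the index of that lattice does not detect the correction.

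**An excess component.** Consider the system
$$c_1x^2y+c_2xy^2z,\qquad c_3x^4,\qquad c_4y^4,\qquad c_5+c_6z^2+c_7t^2+c_8x.$$
It defines a curve in the plane $x=y=0$ of $\mathbb A^4$, with $\gamma=2$. Two generic combinations of the first three equations can be arranged to have coprime initial forms in $x,y$, of degrees $3$ and $4$. Hence $\mu=12$. The curve has multiplicity $12$ if $p\neq2$, and $24$ if $p=2$.

Neither of the obvious reductions to known cases gives $12$. The only pair of transversal equations with an isolated zero has multiplicity $16$, and the monomial ideal $(x^4,x^2y,xy^2,y^4)$ has multiplicity $11$.

**A vertical system.** Let $p=2$, and let $f$ be generic with support $\{0,1\}^3$. The critical point equations $x_i\partial_if=0$ form the configuration $(a,\ a\bmod 2)$.

The nonsingleton blocks of a circuit partition are of two kinds. Either there is one block, an affine plane of $\mathbb F_2^3$. Or there are two, consisting of the nonzero vectors of a linear plane and then a pair outside that plane. In both cases the differences lie in a plane modulo $2$, so the index is even. The block $\{100,010,001,111\}$ gives index $2$. Hence the critical points in the torus have multiplicity $2$. The generic sparse system with the same three supports has $\gamma=1$.

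**The truncation parameter.** For the system $x_1^h,\dots,x_d^h$ we get $M_0=h$. The value prescribed in [HJS, Theorem 20] is $h^d+1$.

**Scope.** For excess components, Theorem 1 computes the Hilbert–Samuel multiplicity, not the length of $\mathcal O_{X,W}$. Even over $\mathbb C$, that length is not determined by the Newton polytopes. The ideals $(x^2,y^2,x^2+y^2)$ and $(x^2,y^2,x^2+xy+y^2)$ have colengths $4$ and $3$.

## References

[AK] F. Ardila, C. Klivans, The Bergman complex of a matroid and phylogenetic trees, *J. Combin. Theory Ser. B* 96 (2006).

[BE] C. Bivià-Ausina, S. Encinas, Łojasiewicz exponent of families of ideals, Rees mixed multiplicities and Newton filtrations, arXiv:1103.1731.

[CK] C. Checa, N. Kaihnsa, Combinatorics of degeneracy in vertical systems, arXiv:2610.14803.

[EG] D. Edidin, W. Graham, Localization in equivariant intersection theory and the Bott residue formula, *Amer. J. Math.* 120 (1998).

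[EMM] A. Esterov, R. Mohr, Y. Mukhina, Engineered complete intersections: algorithmic aspects, arXiv:2607.23622.

[Es1] A. Esterov, Newton polyhedra of discriminants of projections, arXiv:0810.4996.

[Es2] A. Esterov, Engineered complete intersections: slightly degenerate Bernstein–Kouchnirenko–Khovanskii, arXiv:2401.12099.

[FHH+] E. Feliu, P. A. Helminck, O. Henriksson, Y. Ren, B. Schröter, M. L. Telek, Root bounds of vertical systems using tropical geometry, arXiv:2605.07645.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[HJS] M. I. Herrero, G. Jeronimo, J. Sabia, On the multiplicity of isolated roots of sparse polynomial systems, arXiv:1709.06624.

[HJS13] M. I. Herrero, G. Jeronimo, J. Sabia, Affine solution sets of sparse polynomial systems, *J. Symbolic Comput.* 51 (2013).

[HS] B. Huber, B. Sturmfels, Bernstein's theorem in affine space, *Discrete Comput. Geom.* 17 (1997).

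[Iz] O. Izhboldin, On $p$-torsion in $K^M_*$ for fields of characteristic $p$, *Adv. Soviet Math.* 4 (1991).

[KK] K. Kaveh, A. Khovanskii, Convex bodies and multiplicities of ideals, *Proc. Steklov Inst. Math.* 286 (2014).

[KKS] K. Kaveh, A. Khovanskii, H. Spink, Vector-valued Laurent polynomial equations, toric vector bundles and matroids, arXiv:2507.09793.

[Mi] J. Milnor, Algebraic K-theory and quadratic forms, *Invent. Math.* 9 (1970).

[Mo1] P. Mondal, *How Many Zeroes?*, Springer, 2021; arXiv:1806.05346.

[Mo2] P. Mondal, Breaking the symmetry in excess intersection and counting solutions of systems of polynomials, arXiv:2502.18276.

[OS] P. Orlik, L. Solomon, Combinatorics and topology of complements of hyperplanes, *Invent. Math.* 56 (1980).

[SH] I. Swanson, C. Huneke, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.

[St] *The Stacks Project*, cited by tag.

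[SV] V. Schechtman, A. Varchenko, Arrangements of hyperplanes and Lie algebra homology, *Invent. Math.* 106 (1991).

[We] C. Weibel, *The K-book*, American Mathematical Society, 2013.
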